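\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{Freidlin--Wentzell LDP in path space for McKean--Vlasov equations by a single union bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
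\maketitle

\begin{abstract}
We give a short, self-contained proof of the Large Deviations Principle (LDP) of dos Reis, Salkeld and Tugaut for McKean--Vlasov Stochastic Differential Equations (MV-SDEs) with a monotone drift of super-linear growth and a possibly degenerate diffusion coefficient. One union bound over a fixed sequence of exponential martingales reduces the problem to the Arzel\`a--Ascoli theorem, and settles the uniform and H\"older topologies together. The proof uses no approximating or controlled SDE, no variational formula and no prior result on large deviations, not even Schilder's theorem.
\end{abstract}

\section{Introduction}

The subject of this article is the small noise behaviour, on the time interval $[0,1]$, of the MV-SDE
\begin{equation}
\label{eq:MV}
X_\eps(t)=x+\int_0^t b_\eps\big(s,X_\eps(s),\cL^{X_\eps}_s\big)ds
+\sqrt\eps\int_0^t\sigma_\eps\big(s,X_\eps(s),\cL^{X_\eps}_s\big)dW(s).
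\end{equation}
Here $\cL^{X_\eps}_s$ is the law of $X_\eps(s)$, and $b_\eps,\sigma_\eps$ converge uniformly to $b,\sigma$. As $\eps\searrow0$ the solution concentrates around the path $\psi$ given by
\begin{equation}
\label{eq:psi}
\psi(t)=x+\int_0^t b\big(s,\psi(s),\delta_{\psi(s)}\big)ds.
\end{equation}
An LDP measures, on an exponential scale, how unlikely the other paths are. The noise $\sqrt\eps W$ follows a Cameron--Martin path $h$ with probability about $\exp(-\|\dot h\|_2^2/(2\eps))$, and one then expects $X_\eps$ to follow the Skeleton $f=\Phi(h)$, defined by
\begin{equation}
\label{eq:skeleton}
f(t)=x+\int_0^t b\big(s,f(s),\delta_{\psi(s)}\big)ds
+\int_0^t\sigma\big(s,f(s),\delta_{\psi(s)}\big)\dot h(s)ds.
\end{equation}

For self-stabilizing diffusions with additive noise this was proved in \cite{HIP}. Dos Reis, Salkeld and Tugaut \cite{dRST} proved it for \eqref{eq:MV}, in the uniform topology (their Theorem 4.4) and in the $\alpha$-H\"older topologies, $\alpha<1/2$ (their Theorem 4.8). For the first they combine an Euler scheme, two exponential equivalences, Schilder's theorem and an extended contraction principle; the same route is taken for reflected equations in \cite{AdRRST}. For the second they follow \cite{BAL}, with a further discretization, estimates on H\"older norms of stochastic integrals and a Girsanov transformation of the equation.

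The shortest earlier proofs known to us use the weak convergence method: see \cite{LSZZ,HLL,HHL} for McKean--Vlasov equations and \cite{CF} for classical SDEs with $\eps$-dependent coefficients. This method reaches further than ours, to jumps, unbounded $\sigma$ and SPDEs, but it has substantial prerequisites. It rests on the Bou\'e--Dupuis formula \cite{BoD}, on the criterion derived from it in \cite{BuD}, and on the equivalence of the Laplace principle with the LDP. To apply it, one writes the solution as a measurable functional of the noise, identifies the equation solved after a random shift, and proves convergence for controlled SDEs and for controlled ODEs. The H\"older topology needs a further tightness estimate, used for instance with the inverse contraction principle as in \cite{FV}.

\subsection*{Our contributions}

\textbf{Large Deviations.} We prove both LDPs of \cite{dRST} by one elementary argument (Theorem \ref{thm:LDP}). We list a sequence of deterministic step functions, form the exponential martingale of each, and discard the event that, for some $k$, the $k$-th martingale ends above $k^2e^{a/\eps}$. This event has probability at most $2e^{-a/\eps}$. The remaining paths of $(X_\eps,\sqrt\eps W)$ are bounded in H\"older norm, and their limit points as $\eps\searrow0$ are of the form $(\Phi(h),h)$ with $\frac12\|\dot h\|_2^2\le a$. The upper bound, the lower bound and the compactness of level sets each follow from this in a few lines.

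From stochastic analysis we use It\^o's formula, the bound $\bE[Z]\le1$ for a stochastic exponential $Z$, and the Cameron--Martin formula for $W$. From analysis we use Gr\"onwall's lemma and the theorems of Carath\'eodory, Riesz and Arzel\`a--Ascoli.

\medskip
\textbf{Scope.} Our assumptions are weaker than those of \cite{dRST}: time regularity, polynomial growth and uniqueness for \eqref{eq:MV} play no role. We also recover their Proposition 4.9, which they use together with the LDP in their application to Strassen's law. We do not revisit that application, nor their well-posedness theory. No result of \cite{dRST} is used below.

\medskip
\textbf{Our contribution in view of the exponential martingale method.} The ingredients are classical. Upper bounds by exponential martingales with deterministic test functions appear in \cite{LP,deA,P,CL}, and the identification of the rate by the Riesz theorem is familiar from \cite{DG}. Closest in spirit is Puhalskii \cite{P}, who derives the LDP from exponential tightness and uniqueness for a limiting equation, by means of idempotent probability. Chigansky and Liptser \cite{CL} treat super-linear coefficients by proving exponential tightness and the two local bounds separately, adding an extra noise to handle degeneracy.

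Following the solution jointly with its noise, and deducing the lower bound from an estimate such as Proposition \ref{prop:FW}, is due to Azencott \cite{Az}; see also \cite{Garcia,Ganguly}. Weighted union bounds are a standard tool in statistics, see e.g.\ \cite{BBM}. What we have not seen elsewhere is the use of one such bound to obtain compactness, the exact rate and Azencott's estimate all at once.

\bigskip
Section \ref{sec:prelim} fixes notation, and Section \ref{sec:MV} contains the assumptions and the convergence of the laws. The LDP is stated and proved in Section \ref{sec:LDP}. The Appendix proves three short classical facts.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Notation}

We write $|\cdot|$ for the Euclidean norm of a vector or matrix, $A^T$ for the transpose of $A$, and $e_i$ for the coordinate vectors. The process $W$ is a $d'$-dimensional Brownian motion on a filtered probability space satisfying the usual conditions.

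For a path $f$ on $[0,1]$, $\|f\|_\infty$ and $\|f\|_2$ are the supremum and $L^2$ norms, and
\[
\|f\|_\alpha=\sup_{s<t}\frac{|f(t)-f(s)|}{|t-s|^\alpha},\qquad 0<\alpha<1.
\]
The space $C([0,1];\bR^d)$ carries the norm $\|f\|_\infty$, and $C^\alpha([0,1];\bR^d)$ the norm $|f(0)|+\|f\|_\alpha$. Directly from the definition,
\begin{equation}
\label{eq:interp}
\|f\|_\alpha\le\|f\|_\gamma^{\alpha/\gamma}\,\big(2\|f\|_\infty\big)^{1-\alpha/\gamma},\qquad 0<\alpha<\gamma<1.
\end{equation}
The Cameron--Martin space $H$ consists of the paths $h=\int_0^\cdot\dot h(s)ds$ with $\dot h\in L^2([0,1];\bR^{d'})$.

A \emph{dyadic interval of level} $n\ge0$ is an interval $[l2^{-n},(l+1)2^{-n})$ with $l\in\{0,\dots,2^n-1\}$. A \emph{step function} is a finite sum $\lambda=\sum_l v_l\one_{[s_l,t_l)}$, with vectors $v_l$ and $0\le s_l<t_l\le1$. It is \emph{rational} if the $s_l$, the $t_l$ and the entries of the $v_l$ are rational. For a continuous path $m$ we put $\int_0^1\langle\lambda,dm\rangle=\sum_l\langle v_l,m(t_l)-m(s_l)\rangle$.

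\subsection{The Wasserstein metric}

Let $\cP_2(\bR^d)$ be the set of probability measures on $\bR^d$ with finite second moment. The distance $W^{(2)}(\mu,\nu)$ is the infimum of $\bE[|U-V|^2]^{1/2}$ over pairs $(U,V)$ with marginals $\mu$ and $\nu$. In particular, $W^{(2)}(\mu,\delta_y)^2=\int|z-y|^2\mu(dz)$.

\section{McKean--Vlasov equations with small noise}
\label{sec:MV}

\begin{assumption}
\label{ass}
Let $x\in\bR^d$. The Borel maps $b,b_\eps$ and $\sigma,\sigma_\eps$ on $[0,1]\times\bR^d\times\cP_2(\bR^d)$ take values in $\bR^d$ and $\bR^{d\times d'}$ respectively. There are $L,M>0$ such that, for all $t,y,y',\mu,\mu'$:
\begin{enumerate}
\item $|\sigma|\le M$ and $|\sigma(t,y,\mu)-\sigma(t,y',\mu')|\le L\big(|y-y'|+W^{(2)}(\mu,\mu')\big)$.
\item $b$ is monotone in space and Lipschitz in the measure:
\begin{align*}
\langle y-y',b(t,y,\mu)-b(t,y',\mu)\rangle&\le L|y-y'|^2,\\
|b(t,y,\mu)-b(t,y,\mu')|&\le LW^{(2)}(\mu,\mu').
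\end{align*}
\item $b$ is continuous in $y$, and $(t,y)\mapsto b(t,y,\delta_0)$ is bounded on bounded sets.
\item $\eta_\eps:=\sup_{t,y,\mu}\big(|b_\eps-b|+|\sigma_\eps-\sigma|\big)\to0$ as $\eps\searrow0$.
\item $X_\eps$ is a continuous adapted solution of \eqref{eq:MV} with $\sup_t\bE[|X_\eps(t)|^2]<\infty$.
\end{enumerate}
\end{assumption}

\begin{remark}
Conditions 1, 2 and 4 are part of \cite[Assumptions 3.2 and 4.1]{dRST}. Condition 3 follows from the local Lipschitz continuity in space and the H\"older continuity in time required there. The solvability of \eqref{eq:MV} is a hypothesis there too, see \cite[Remark 4.2]{dRST}.
\end{remark}

Assumption \ref{ass} is in force from now on. We fix $\eps_0\in(0,1]$ such that $\eta_\eps\le1$ for $\eps\le\eps_0$, and only consider such $\eps$.

\begin{lemma}
\label{lem:ODE}
Equation \eqref{eq:psi} has a unique continuous solution $\psi$. For each $h\in H$, equation \eqref{eq:skeleton} has a unique continuous solution $\Phi(h)$. In particular $\Phi(0)=\psi$.
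\end{lemma}

\begin{proof}
Both equations have the form $\dot y=B(t,y)$, with $B$ measurable in $t$, continuous in $y$, and dominated on bounded sets by an integrable function of $t$. Under these conditions Carath\'eodory's theorem \cite[Chapter 2]{CodLev} gives a solution, which extends as long as it stays bounded. Moreover $\langle y-y',B(t,y)-B(t,y')\rangle\le\ell(t)|y-y'|^2$, where $\ell=2L$ for \eqref{eq:psi} and $\ell=L(1+|\dot h|)$ for \eqref{eq:skeleton}. Hence any solutions $y,y'$ satisfy, for almost every $t$,
\[
\tfrac{d}{dt}|y-y'|^2\le2\ell|y-y'|^2,\qquad
\tfrac{d}{dt}|y|^2\le\big(2\ell+|B(t,0)|\big)\big(1+|y|^2\big).
\]
Gr\"onwall's lemma gives uniqueness and excludes explosion.
\end{proof}

The dependence on the law is dealt with by the following standard estimate; compare \cite[Lemma 3.1]{HIP}.

\begin{lemma}
\label{lem:law}
For all $t\in[0,1]$,
\[
W^{(2)}\big(\cL_t^{X_\eps},\delta_{\psi(t)}\big)^2\le\big(\eta_\eps^2+(M+1)^2\eps\big)e^{4L+1}.
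\]
\end{lemma}

\begin{proof}
Put $Y=X_\eps-\psi$. The left-hand side is the bounded function $v(t)=\bE[|Y(t)|^2]$. By conditions 2 and 4,
\[
2\big\langle Y,b_\eps(t,X_\eps,\cL^{X_\eps}_t)-b(t,\psi,\delta_{\psi(t)})\big\rangle
\le2L|Y|^2+2|Y|\big(L\sqrt v+\eta_\eps\big),
\]
and the right-hand side has mean at most $(4L+1)v+\eta_\eps^2$. The stochastic integral in It\^o's formula for $|Y|^2$ is a martingale, because $|\sigma_\eps|\le M+1$ and $v$ is bounded. Therefore $v(t)\le\eta_\eps^2+(M+1)^2\eps+(4L+1)\int_0^tv(s)ds$, and Gr\"onwall's lemma applies.
\end{proof}

We abbreviate
\[
\hat b_\eps(t,y)=b_\eps\big(t,y,\cL_t^{X_\eps}\big)\quad(\eps>0),\qquad
\hat b_0(t,y)=b\big(t,y,\delta_{\psi(t)}\big),
\]
and define $\hat\sigma_\eps$ and $\hat\sigma_0$ in the same way. Assumption \ref{ass} and Lemma \ref{lem:law} give three properties, in which the parameter ranges over $[0,\eps_0]$, zero included.
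\begin{itemize}
\item[(F1)] $|\hat\sigma_\eps|\le M+1$, and $\hat b_\eps$ is bounded on bounded sets, uniformly in $\eps$.
\item[(F2)] $\langle y,\hat b_\eps(t,y+r)-\hat b_\eps(t,r)\rangle\le L|y|^2+2|y|$ for all $t$ and all $y,r\in\bR^d$.
\item[(F3)] If $\eps_j\to0$ and $y_j\to y$, then $\hat b_{\eps_j}(t,y_j)\to\hat b_0(t,y)$ and $\hat\sigma_{\eps_j}(t,y_j)\to\hat\sigma_0(t,y)$ for every $t$.
\end{itemize}

\section{Large Deviations Principle}
\label{sec:LDP}

\subsection{The main result}

Throughout this section $(\cE,\|\cdot\|_\cE)$ is either $C([0,1];\bR^d)$ or $C^\alpha([0,1];\bR^d)$ with $\alpha\in(0,1/2)$. We fix $\gamma\in(0,1/2)$, with $\gamma>\alpha$ in the second case.

\begin{theorem}
\label{thm:LDP}
Under Assumption \ref{ass}, the function
\[
I(f)=\inf\big\{\tfrac12\|\dot h\|_2^2:\ h\in H,\ \Phi(h)=f\big\},\qquad\inf\varnothing=+\infty,
\]
has compact level sets in $\cE$, and for every Borel set $A\subset\cE$,
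\[
-\inf_{\mathring A}I\le\liminf_{\eps\to0}\eps\log\bP[X_\eps\in A]
\le\limsup_{\eps\to0}\eps\log\bP[X_\eps\in A]\le-\inf_{\bar A}I.
\]
The interior $\mathring A$ and the closure $\bar A$ are taken in $\cE$.
\end{theorem}

On the way we obtain the following estimate, which contains \cite[Proposition 4.9]{dRST}.

\begin{proposition}
\label{prop:FW}
For all $h\in H$ and $R,\rho>0$ there is $\delta>0$ such that, for $0<\eps\le\delta$,
\[
\bP\Big[\|X_\eps-\Phi(h)\|_\cE\ge\rho,\ \|\sqrt\eps W-h\|_\infty\le\delta\Big]\le2e^{-R/\eps}.
\]
\end{proposition}

\subsection{Methodology}

Both results come from one family of sets of paths. Let $D=d+d'$. For an $\bR^D$-valued step function $\lambda$, a continuous $m:[0,1]\to\bR^D$ and a bounded measurable $S:[0,1]\to\bR^{D\times d'}$, set
\[
\Lambda(\lambda;m,S)=\int_0^1\langle\lambda,dm\rangle-\frac12\|S^T\lambda\|_2^2.
\]
We fix a sequence $(\lambda_k)_{k\ge1}$ of step functions as follows. Its odd terms list all the rational step functions. Its even terms list, in order of increasing $n$, the functions
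\begin{equation}
\label{eq:dyadic}
\pm2^{n/2}\one_J\,e_i,\qquad J\text{ a dyadic interval of level }n,\quad1\le i\le D.
\end{equation}
There are $2D\,2^n$ such functions at level $n$, so each of them occurs with an index $k\le8D\,2^n$. The odd terms will identify the rate, and the even terms will give compactness.

\begin{definition}
Let $a>0$ and $0\le\eps\le\eps_0$. To a continuous path $(f,g)$ in $\bR^d\times\bR^{d'}$ starting at $(x,0)$, associate
\begin{equation}
\label{eq:mS}
m(t)=\begin{pmatrix}f(t)-x-\int_0^t\hat b_\eps(s,f(s))ds\\ g(t)\end{pmatrix},
\qquad
S(t)=\begin{pmatrix}\hat\sigma_\eps(t,f(t))\\ \mathrm{Id}_{d'}\end{pmatrix}.
\end{equation}
We denote by $K^a_\eps$ the set of those $(f,g)$ for which
\begin{equation}
\label{eq:K}
\Lambda(\lambda_k;m,S)\le a+2\eps\log k\qquad\text{for all }k\ge1.
\end{equation}
\end{definition}

\begin{proposition}
\label{prop:K}
Let $a>0$.
\begin{itemize}
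\item[(i)] For $0<\eps\le\eps_0$ we have $\bP\big[(X_\eps,\sqrt\eps W)\notin K_\eps^a\big]\le2e^{-a/\eps}$.
\item[(ii)] $K_0^a=\big\{(\Phi(h),h):\ h\in H,\ \frac12\|\dot h\|_2^2\le a\big\}$.
\item[(iii)] If $\eps_j\in[0,\eps_0]$, $\eps_j\to0$ and $(f_j,g_j)\in K^a_{\eps_j}$, then a subsequence of $(f_j,g_j)$ converges in $\cE\times C([0,1];\bR^{d'})$ to a point of $K_0^a$.
\end{itemize}
\end{proposition}

\subsection{Proofs}

\begin{proof}[Proof of Proposition \ref{prop:K}]
\emph{Step 1. The union bound.} For $(f,g)=(X_\eps,\sqrt\eps W)$, equation \eqref{eq:MV} says that $m=\sqrt\eps\int_0^\cdot S\,dW$. Hence
\[
e^{\Lambda(\lambda_k;m,S)/\eps}
=\exp\Big(\frac1{\sqrt\eps}\int_0^1\langle S^T\lambda_k,dW\rangle-\frac1{2\eps}\int_0^1|S^T\lambda_k|^2ds\Big)
\]
is a stochastic exponential, and its mean is at most $1$. By Markov's inequality, the $k$-th condition in \eqref{eq:K} fails with probability at most $k^{-2}e^{-a/\eps}$. Summing over $k$ gives (i).

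\smallskip
\emph{Step 2. The case $\eps=0$.} By Lemma \ref{lem:Riesz}, $(f,g)\in K_0^a$ if and only if $m=\int_0^\cdot Su\,ds$ for some $u\in L^2$ with $\frac12\|u\|_2^2\le a$. The last $d'$ coordinates of this identity say that $g\in H$ and $\dot g=u$. The first $d$ then say that $f$ solves \eqref{eq:skeleton} with $h=g$. By Lemma \ref{lem:ODE}, this is (ii).

\smallskip
\emph{Step 3. A H\"older bound.} We show that
\begin{equation}
\label{eq:Holder}
\|f\|_\gamma+\|g\|_\gamma\le C\qquad\text{for all }\eps\in[0,\eps_0]\text{ and }(f,g)\in K_\eps^a.
\end{equation}
In this step, $C$ denotes constants that do not depend on $\eps$, $f$, $g$ or $n$.

Apply \eqref{eq:K} to the functions \eqref{eq:dyadic}, with $J=[s,t)$. Each row of $S$ has norm at most $M+1$, and $\eps\le1$, so
\[
2^{n/2}\big|\langle e_i,m(t)-m(s)\rangle\big|\le\tfrac12(M+1)^2+a+2\log(8D\,2^n)\le C(n+1).
\]
As $\gamma<1/2$, we get $|m(t)-m(s)|\le C|t-s|^\gamma$ for every dyadic interval. Lemma \ref{lem:chain} and $m(0)=0$ give $\|m\|_\infty\le\|m\|_\gamma\le C$. This bounds $\|g\|_\gamma$.

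Let $r$ consist of the first $d$ coordinates of $m$, and put $y=f-r$. By \eqref{eq:mS}, $y$ is absolutely continuous, $y(0)=x$ and $\dot y=\hat b_\eps(t,y+r)$. Since $\|r\|_\infty\le C$, properties (F2) and (F1) give, for almost every $t$,
\[
\tfrac12\tfrac d{dt}|y|^2\le L|y|^2+\big(2+|\hat b_\eps(t,r)|\big)|y|\le C\big(1+|y|^2\big).
\]
Thus $|y|\le C$ by Gr\"onwall's lemma, and then $|\dot y|\le C$ by (F1). Hence $\|f\|_\gamma\le\|y\|_\gamma+\|r\|_\gamma\le C$.

\smallskip
\emph{Step 4. Passing to the limit.} Take a sequence as in (iii). By \eqref{eq:Holder} and the Arzel\`a--Ascoli theorem, a subsequence converges uniformly to some $(f,g)$, which obeys the same H\"older bound. By \eqref{eq:interp}, $f_j\to f$ in $\cE$ along this subsequence.

Let $m_j,S_j$ be given by \eqref{eq:mS} for $(\eps_j,f_j,g_j)$, and $m,S$ for $(0,f,g)$. By (F1), (F3) and dominated convergence, $m_j\to m$ pointwise, and $S_j\to S$ pointwise and boundedly. So for each fixed $k$,
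\[
\Lambda(\lambda_k;m,S)=\lim_j\Lambda(\lambda_k;m_j,S_j)\le\lim_j\,(a+2\eps_j\log k)=a.
\]
Therefore $(f,g)\in K_0^a$, which proves (iii).
\end{proof}

\begin{remark}[Measurability]
Letting $a\to\infty$ in (i) and using \eqref{eq:Holder} shows that $X_\eps\in C^\gamma$ almost surely. The space $C^\gamma$ is a countable union of compact subsets of $\cE$, on each of which the topology of $\cE$ is the uniform one. So $\{X_\eps\in A\}$ is an event for every Borel set $A\subset\cE$, although $C^\alpha$ is not separable.
\end{remark}

\begin{proof}[Proof of Proposition \ref{prop:FW}]
By Proposition \ref{prop:K}(i), it is enough to find $\delta\in(0,\eps_0]$ such that, for $\eps\le\delta$, no $(f,g)\in K_\eps^R$ satisfies both $\|f-\Phi(h)\|_\cE\ge\rho$ and $\|g-h\|_\infty\le\delta$. If there were no such $\delta$, we could let $\delta\to0$ and obtain from (iii) a point $(f,h)\in K_0^R$ with $\|f-\Phi(h)\|_\cE\ge\rho$. This contradicts (ii).
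\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LDP}]
Below, (i)--(iii) refer to Proposition \ref{prop:K}.

\smallskip
\emph{The level sets.} By (ii), and by (iii) with $\eps_j=0$, the set $\Gamma_a=\{\Phi(h):\frac12\|\dot h\|_2^2\le a\}$ is compact in $\cE$ for every $a>0$. Hence so is $\{I\le c\}=\bigcap_{a>c}\Gamma_a$ for every $c\ge0$.

\smallskip
\emph{The upper bound.} We may assume that $\inf_{\bar A}I>0$. Let $0<a<\inf_{\bar A}I$. For all small $\eps$, no $(f,g)\in K_\eps^a$ has $f\in\bar A$: otherwise (iii) and (ii) would produce a point of $\bar A$ at which $I\le a$. By (i), $\bP[X_\eps\in A]\le2e^{-a/\eps}$ for these $\eps$. Now let $\eps\to0$, and then $a\nearrow\inf_{\bar A}I$.

\smallskip
\emph{The lower bound.} Let $h\in H$ satisfy $\Phi(h)\in\mathring A$, and choose $\rho>0$ such that the open ball of $\cE$ with centre $\Phi(h)$ and radius $\rho$ lies in $A$. Take $\delta$ from Proposition \ref{prop:FW} with $R=\frac12\|\dot h\|_2^2+1$. For $\eps\le\delta$, that proposition and Lemma \ref{lem:CM} give
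\begin{align*}
\bP[X_\eps\in A]&\ge\bP\big[\|\sqrt\eps W-h\|_\infty\le\delta\big]-2e^{-R/\eps}\\
&\ge e^{-\|\dot h\|_2^2/(2\eps)}\Big(\bP\big[\|\sqrt\eps W\|_\infty\le\delta\big]-2e^{-1/\eps}\Big).
\end{align*}
The last factor tends to $1$, so $\liminf_{\eps\to0}\eps\log\bP[X_\eps\in A]\ge-\frac12\|\dot h\|_2^2$. Taking the supremum over such $h$ finishes the proof.
\end{proof}

\appendix

\section{Three auxiliary results}

These facts are classical. We include their proofs to keep the argument self-contained.

\begin{lemma}[Duality]
\label{lem:Riesz}
Let $m:[0,1]\to\bR^D$ be continuous with $m(0)=0$, let $S:[0,1]\to\bR^{D\times d'}$ be bounded and measurable, and let $a>0$. Then $\Lambda(\lambda_k;m,S)\le a$ for all $k$ if and only if $m=\int_0^\cdot Su\,ds$ for some $u\in L^2([0,1];\bR^{d'})$ with $\frac12\|u\|_2^2\le a$.
\end{lemma}

\begin{proof}
If $m$ has this form, then $\Lambda(\lambda;m,S)=\langle S^T\lambda,u\rangle_{L^2}-\frac12\|S^T\lambda\|_2^2\le\frac12\|u\|_2^2$ for every step function $\lambda$.

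Conversely, $\Lambda(\lambda;m,S)$ is continuous in the values and the jump times of $\lambda$, so the bound $\Lambda\le a$ extends from rational step functions to all step functions. Replacing $\lambda$ by $\theta\lambda$ and optimizing over $\theta\in\bR$ gives
\[
\Big|\int_0^1\langle\lambda,dm\rangle\Big|\le\sqrt{2a}\,\|S^T\lambda\|_2,
\]
also when $\|S^T\lambda\|_2=0$. Thus $S^T\lambda\mapsto\int_0^1\langle\lambda,dm\rangle$ is a well-defined linear functional, of norm at most $\sqrt{2a}$, on a subspace of $L^2$. By the Riesz theorem on the closure of this subspace, it equals $\langle S^T\lambda,u\rangle_{L^2}$ for some $u$ with $\|u\|_2\le\sqrt{2a}$. The choices $\lambda=\one_{[0,t)}e_i$ give $m(t)=\int_0^tSu\,ds$.
\end{proof}

\begin{lemma}[Kolmogorov's chaining]
\label{lem:chain}
Let $\gamma\in(0,1)$. If $m$ is continuous and $|m(t)-m(s)|\le c|t-s|^\gamma$ for every dyadic interval $[s,t)$, then $\|m\|_\gamma\le4c/(1-2^{-\gamma})$.
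\end{lemma}

\begin{proof}
Given $0\le s<t\le1$, choose $n\ge0$ with $2^{-n-1}<t-s\le2^{-n}$. Put $s_l=2^{-l}\lfloor2^ls\rfloor$ and $t_l=2^{-l}\lfloor2^lt\rfloor$. Then $t_n-s_n\in\{0,2^{-n}\}$, while $s_l-s_{l-1}$ and $t_l-t_{l-1}$ belong to $\{0,2^{-l}\}$. Since $s_l\to s$ and $t_l\to t$, telescoping gives
\[
|m(t)-m(s)|\le2c\sum_{l\ge n}2^{-\gamma l}\le\frac{4c}{1-2^{-\gamma}}|t-s|^\gamma.\qedhere
\]
\end{proof}

\begin{lemma}[Shifted balls]
\label{lem:CM}
For $h\in H$ and $\eps,\delta>0$,
\[
\bP\big[\|\sqrt\eps W-h\|_\infty\le\delta\big]\ge e^{-\|\dot h\|_2^2/(2\eps)}\,\bP\big[\|\sqrt\eps W\|_\infty\le\delta\big].
\]
\end{lemma}

\begin{proof}
Put $\xi=\eps^{-1/2}\int_0^1\langle\dot h,dW\rangle$. By the Cameron--Martin formula, the left-hand side equals
\[
e^{-\|\dot h\|_2^2/(2\eps)}\,\bE\Big[e^{-\xi}\,\one_{\{\|\sqrt\eps W\|_\infty\le\delta\}}\Big].
\]
Since $W$ and $-W$ have the same law, $e^{-\xi}$ may be replaced by $\cosh\xi\ge1$.
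\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AdRRST}
D.~Adams, G.~dos Reis, R.~Ravaille, W.~Salkeld and J.~Tugaut.
Large deviations and exit-times for reflected McKean--Vlasov equations with self-stabilizing terms and superlinear drifts. arXiv:2005.10057.

\bibitem{Az}
R.~Azencott.
Grandes d\'eviations et applications. In \emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour VIII--1978}, Lecture Notes in Math.\ 774, Springer (1980), 1--176.

\bibitem{BBM}
A.~Barron, L.~Birg\'e and P.~Massart.
Risk bounds for model selection via penalization. \emph{Probab.\ Theory Related Fields} 113 (1999), 301--413.

\bibitem{BAL}
G.~Ben Arous and M.~Ledoux.
Grandes d\'eviations de Freidlin--Wentzell en norme h\"olderienne. In \emph{S\'eminaire de Probabilit\'es XXVIII}, Lecture Notes in Math.\ 1583, Springer (1994), 293--299.

\bibitem{BoD}
M.~Bou\'e and P.~Dupuis.
A variational representation for certain functionals of Brownian motion. \emph{Ann.\ Probab.}\ 26 (1998), 1641--1659.

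\bibitem{BuD}
A.~Budhiraja and P.~Dupuis.
A variational representation for positive functionals of infinite dimensional Brownian motion. \emph{Probab.\ Math.\ Statist.}\ 20 (2000), 39--61.

\bibitem{CF}
A.~Chiarini and M.~Fischer.
On large deviations for small noise It\^o processes. arXiv:1212.3223.

\bibitem{CL}
P.~Chigansky and R.~Liptser.
The Freidlin--Wentzell LDP with rapidly growing coefficients. arXiv:math/0605365.

\bibitem{CodLev}
E.~A.~Coddington and N.~Levinson.
\emph{Theory of Ordinary Differential Equations}. McGraw-Hill (1955).

\bibitem{DG}
D.~A.~Dawson and J.~G\"artner.
Large deviations from the McKean--Vlasov limit for weakly interacting diffusions. \emph{Stochastics} 20 (1987), 247--308.

\bibitem{deA}
A.~de Acosta.
A general non-convex large deviation result with applications to stochastic equations. \emph{Probab.\ Theory Related Fields} 118 (2000), 483--521.

\bibitem{dRST}
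G.~dos Reis, W.~Salkeld and J.~Tugaut.
Freidlin--Wentzell LDP in path space for McKean--Vlasov equations and the functional iterated logarithm law. \emph{Ann.\ Appl.\ Probab.}\ 29 (2019), 1487--1540. Numbering as in arXiv:1708.04961.

\bibitem{FV}
P.~Friz and N.~Victoir.
On uniformly subelliptic operators and stochastic area. arXiv:math/0609007.

\bibitem{Ganguly}
A.~Ganguly.
Large deviation principle for stochastic integrals and stochastic differential equations driven by infinite-dimensional semimartingales. arXiv:1101.5515.

\bibitem{Garcia}
J.~Garcia.
A large deviation principle for stochastic integrals. \emph{J.\ Theoret.\ Probab.}\ 21 (2008), 476--501.

\bibitem{HIP}
S.~Herrmann, P.~Imkeller and D.~Peithmann.
Large deviations and a Kramers' type law for self-stabilizing diffusions. \emph{Ann.\ Appl.\ Probab.}\ 18 (2008), 1379--1423.

\bibitem{HHL}
W.~Hong, S.~Hu and W.~Liu.
McKean--Vlasov SDE and SPDE with locally monotone coefficients. arXiv:2205.04043.

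\bibitem{HLL}
W.~Hong, S.~Li and W.~Liu.
Large deviation principle for McKean--Vlasov quasilinear stochastic evolution equations. arXiv:2103.11398.

\bibitem{LP}
R.~Sh.~Liptser and A.~A.~Pukhalskii.
Limit theorems on large deviations for semimartingales. \emph{Stochastics Stochastics Rep.}\ 38 (1992), 201--249. arXiv:math/0510028.

\bibitem{LSZZ}
W.~Liu, Y.~Song, J.~Zhai and T.~Zhang.
Large and moderate deviation principles for McKean--Vlasov SDEs with jumps. arXiv:2011.08403.

\bibitem{P}
A.~A.~Puhalskii.
On some degenerate large deviation problems. \emph{Electron.\ J.\ Probab.}\ 9 (2004), 862--886.

\end{thebibliography}

\end{document}
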